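# Minimal and canonical Dirichlet spaces on non-convex path spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The set of pinned paths that stay in a domain $\Omega\subset\mathbb R^d$ carries two natural Dirichlet spaces: the closure of the smooth cylindrical functions, and the canonical Sobolev space. Hino and Uchida asked when they coincide. This was known for convex $\Omega$. We prove it under the uniform exterior ball condition, for every domain with continuous boundary, and for domains with flat slits. We also prove that it is false in general, even for the exterior of a sequence of disjoint balls in $\mathbb R^3$. Under the uniform exterior ball condition, the reflecting Ornstein–Uhlenbeck process is shown to be the unique strong solution of its Skorokhod equation.

## 1. Introduction

Hino and Uchida [HU] constructed an Ornstein–Uhlenbeck process with reflection on the set of pinned paths that stay in a domain, following the integration by parts formulas of Zambotti [Za] and Hariya [Ha]. We recall the setting. Given a domain $\Omega\subset\mathbb R^d$ and $a,b\in\Omega$, put
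$$
\begin{aligned}
W_{a,b}&=\{w\in C([0,1]\to\mathbb R^d)\mid w(0)=a,\ w(1)=b\},\\
W^\Omega_{a,b}&=\{w\in W_{a,b}\mid w([0,1])\subset\Omega\}.
\end{aligned}
$$
Let $\mu$ be the pinned Wiener measure, $H_0$ its Cameron–Martin space, and $\nabla$ the $H_0$-derivative. The process is associated with the form
$$
\mathcal E(f,g)=\frac12\int_{W^\Omega_{a,b}}\langle\nabla f,\nabla g\rangle\,d\mu .
$$
This form has two natural domains.

(a) The *minimal* space $\mathcal F(W^\Omega_{a,b})$ is the closure of the smooth cylindrical functions. It defines the *modified* reflecting process, to which the Skorokhod representations of [Fu, FH, HU] apply.

(b) The *canonical* space $H^1(W^\Omega_{a,b})$ consists of all square integrable functions on $W^\Omega_{a,b}$ with a square integrable weak derivative. It corresponds to the true Neumann boundary condition.

The last remark of [HU] leaves open the question of when
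$$
\mathcal F(W^\Omega_{a,b})=H^1(W^\Omega_{a,b}).\tag{1.1}
$$
The question reappears in [Hi3, Remark 12]. Hino proved the corresponding identity for convex subsets of a Wiener space with nonempty interior [Hi1], and then for $H$-convex and $H$-open subsets [Hi2]. The proofs use homotheties of finite-dimensional sections, and give (1.1) for convex $\Omega$. See [WY] for recent work on approximation of Meyers–Serrin type in infinite dimensions. To our knowledge, (1.1) has remained open for non-convex $\Omega$, even with smooth boundary, and no counterexample was known.

We prove (1.1) for all the domains of [HU], namely those with the uniform exterior ball condition. We also prove it for all domains with continuous boundary, and for domains with flat slits. On the other hand, we construct a domain in $\mathbb R^3$, smooth except along one line, for which (1.1) fails. Finally, in the setting of [HU] we prove that the Skorokhod equation determines the process path by path.

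The positive result starts from the classical translation argument for domains with the segment property [AF, Theorem 3.22]. We localize it with the quasi-continuity results of [Hi2]. Cusps are removed by an estimate for Brownian motion, and slits are handled by using the oscillation of Brownian paths to reduce the problem to a convex set. The counterexample rests on a Cantor set that is missed by almost all lines in path space along one orthonormal basis, but is hit by lines in other directions.

Section 2 contains the definitions and the statements. Section 3 treats approximation on an abstract Wiener space, and Section 4 gives the estimates for Brownian motion. The theorems on path spaces are proved in Sections 5–7. Section 8 contains some remarks.

## 2. Framework and the main results

Let $(E,H,\mu)$ be an abstract Wiener space, with $E^*\subset H\subset E$. We write $\hat h$ for $h\in E^*$ regarded as a function on $E$. Let $\mathcal FC_b^1$ be the space of functions $u(\hat h_1,\dots,\hat h_n)$ with $u\in C_b^1(\mathbb R^n)$, and let $\mathbb D^{1,2}$ be its completion in the first order Sobolev norm. Capacity and quasi-notions refer to $\mathbb D^{1,2}$ unless stated otherwise. For $A\subset E$, put
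$$d_H(w,A)=\inf\{|h|_H\mid h\in H,\ w+h\in A\}.$$
A set $U$ is *$H$-open* if $(U-w)\cap H$ is open in $H$ for every $w\in E$.

Let $U$ be Borel and $H$-open, and put $I_{w,h}=\{s\in\mathbb R\mid w+sh\in U\}$. The space $H^1(U)$ consists of those $f\in L^2(U)$ for which there is $\nabla f\in L^2(U\to H)$ with the following property. For each $h\in E^*$ and $\mu$-a.e. $w$, the function $s\mapsto f(w+sh)$ has a locally absolutely continuous version on $I_{w,h}$, with derivative $\langle\nabla f(w+sh),h\rangle$. This is a Hilbert space with the norm
$$
\|f\|_U^2=\int_U(f^2+|\nabla f|_H^2)\,d\mu ,
$$
and its bounded elements are dense by truncation. Let $\mathcal F(U)$ be the closure of $\mathcal FC_b^1|_U$ in $H^1(U)$.

A slightly different canonical space is used in [Hi2]. The set $U$ is called *moderate* if, for each $h\in E^*$, the boundary of $I_{w,h}$ is Lebesgue null for a.e. $w$. The space $W^{1,2}(U)$ is then defined as above, but absolute continuity is required on the interior of the closure of $I_{w,h}$. Thus
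$$
\mathcal F(U)\subset W^{1,2}(U)\subset H^1(U).
$$
Our positive results concern $H^1(U)$ and our counterexample lies in $W^{1,2}(U)$, so all of them hold for either definition.

We identify $W_{a,b}$ with $E=W_{0,0}$ by subtracting $\ell(t)=a+(b-a)t$. Here $H=H_0$ and $\|h\|_\infty^2\le|h|_H^2=\int_0^1|\dot h|^2dt$. Smooth elements of $H_0$ belong to $E^*$, and elements of $E^*$ are Lipschitz paths. We denote open balls in $\mathbb R^d$ by $B(x,r)$, and the set of paths of $W_{a,b}$ that stay in $\overline\Omega$ by $\overline W$.

The *uniform exterior ball condition* means that, for some $\delta>0$, every $x\in\partial\Omega$ is the only common point of $\overline\Omega$ and some closed ball of radius $\delta$. We use the following result only for Theorem 2.4.

**Theorem 2.1** ([HU], based on [FH]). *Assume the uniform exterior ball condition and put $U=W^\Omega_{a,b}$. Then $\mu(\overline W\setminus U)=0$. There are a finite measure $\nu$ on $\overline W$, charging no set of $\mathcal F(U)$-capacity zero, and a Borel map $\sigma$ into the unit sphere of $H$, such that*
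$$
\int_U(\hat hu-\langle\nabla u,h\rangle)\,d\mu=\int u\,\langle\sigma,h\rangle\,d\nu,\qquad u\in\mathcal FC_b^1,\ h\in E^*.\tag{2.1}
$$
*For $\mathcal F(U)$-q.e. $w$, the diffusion $(X_t,P_w)$ associated with $(\mathcal E,\mathcal F(U))$ satisfies*
$$
X_t=w+B_t-\frac12\int_0^t(X_s-\ell)\,ds+\frac12\int_0^t\xi_s\,dA_s,\tag{2.2}
$$
*where $B$ is a $W_{0,0}$-valued Brownian motion, $\xi_s=\sigma(X_s)$, and $A$ is the positive continuous additive functional with Revuz measure $\nu$.*

**Definition 2.1.** A point $x\in\partial\Omega$ is *admissible* if one of the following holds.

- **(S)** There are $r>0$ and $v\in\mathbb R^d$ such that $y+sv\in\Omega$ for all $y\in\overline\Omega\cap B(x,r)$ and $0<s\le1$.
- **(F)** There are $r,\theta>0$, a linear hyperplane $P$ and $v\in P$ such that $y+su\in\Omega$ for all $y\in\Omega\cap B(x,r)$, $u\in P\cap B(v,\theta)$ and $0<s\le1$.
- **(Z)** The Lebesgue density of $\Omega$ at $x$ is zero.

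No uniformity in $x$ is required. Condition (S) holds wherever $\Omega$ is locally the region above a continuous graph. Condition (F) allows slits. For example, it holds at every boundary point of $\mathbb R^2\setminus(C\times[0,1])$, for any compact $C\subset\mathbb R$.

Our main results are the next two theorems.

**Theorem 2.2.** *If every point of $\partial\Omega$ is admissible, then (1.1) holds for all $a,b\in\Omega$. In particular, (1.1) holds if $\Omega$ has a continuous boundary or satisfies the uniform exterior ball condition.*

**Theorem 2.3.** *There are a domain $\Omega\subset\mathbb R^3$ and points $a,b\in\Omega$ with the following properties.*

1. *The complement of $\Omega$ is the closure of a union of disjoint closed balls, which accumulate only at a line. In particular, $\Omega$ is the interior of $\overline\Omega$.*
2. *The set $U=W^\Omega_{a,b}$ is moderate, and its topological boundary is $\mu$-null.*
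3. *There is $f\in W^{1,2}(U)$ with $|f|=1$ and $\nabla f=0$ such that $\|f-u\|_U\ge1/2$ for all $u\in\mathcal F(U)$.*

Next, assume the uniform exterior ball condition. For $x\in\partial\Omega$, the set of inward normals
$$
N(x)=\Big\{n\in\mathbb R^d\ \Big|\ |n|=1,\ \ n\cdot(y-x)\ge-\frac{|y-x|^2}{2\delta}\ \text{ for all }y\in\overline\Omega\Big\}\tag{2.3}
$$
is nonempty. A *contact* of $w\in\overline W$ is a pair $(t,n)$ with $w(t)\in\partial\Omega$ and $n\in N(w(t))$. Define the tangent and normal cones
$$
\begin{aligned}
\mathcal T(w)&=\{h\in H\mid n\cdot h(t)\ge0\text{ for all contacts }(t,n)\text{ of }w\},\\
\mathcal N(w)&=\{\xi\in H\mid\langle\xi,h\rangle\ge0\text{ for all }h\in\mathcal T(w)\}.
\end{aligned}
$$
Given $w$ and a continuous path $B$, a *solution of the Skorokhod problem* is a continuous $\overline W$-valued path $X$ that satisfies (2.2) for some continuous nondecreasing $A$ and some measurable $\xi$, where $\xi_s$ is a unit vector of $\mathcal N(X_s)$ for $dA$-a.e. $s$.

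**Theorem 2.4.** *Assume the uniform exterior ball condition. For $\mathcal F(W^\Omega_{a,b})$-q.e. $w$, the following holds $P_w$-a.s.: on every interval $[0,t]$, the path $X$ of Theorem 2.1 is the unique solution of the Skorokhod problem for $(w,B)$. In particular, $X$ is adapted to the completed filtration of $B$.*

Along the way we extend the theorem of [Hi2] from convex sets to sets that are Lipschitz in the directions of $H$.

**Theorem 2.5.** *Let $U$ be a Borel $H$-open subset of an abstract Wiener space. Suppose that for q.e. $w$ there are $h\in H$ and $r>0$ such that*
$$
z+\varepsilon k\in U\quad\text{whenever}\quad z\in U,\ \ |z-w|_H<r,\ \ |k-h|_H<r,\ \ 0<\varepsilon<r .
$$
*Then $\mathcal F(U)=H^1(U)$.*

The hypothesis holds if every set $(U-w)\cap H$ is convex. Indeed, if this set is nonempty, choose $h$ and $r<1$ so that it contains the ball of radius $2r$ about $h$, and write $z+\varepsilon k=(1-\varepsilon)z+\varepsilon(z+k)$.

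## 3. Some approximation lemmas on the Wiener space

In this section, $U$ and $U'$ are Borel $H$-open sets. A *cutoff* is a $\mu$-measurable function $\varphi\colon E\to[0,1]$ such that, for some $C$, $|\varphi(w+h)-\varphi(w)|\le C|h|_H$ for all $w\in E$ and $h\in H$. We use the following known facts.

- A cutoff belongs to $\mathbb D^{1,2}$, with $|\nabla\varphi|_H\le C$ [ES], and is quasi-continuous [Hi2, Lemma 2.9].
- If $A$ is a Suslin set, then $1\wedge d_H(\cdot,A)$ is a cutoff [Hi2, proof of Lemma 2.6].
- An $H$-invariant null set has capacity zero, and there are compact sets whose complements have arbitrarily small capacity [Hi2, Proposition 2.7 and its proof].

A product $\varphi g$ is understood to be zero wherever $\varphi=0$.

**Lemma 3.1.**

1. *Let $\varphi$ be a cutoff with $U\cap\{\varphi>0\}\subset U'$. Then $g\mapsto\varphi g$ is bounded from $H^1(U')$ to $H^1(U)$ and maps $\mathcal F(U')$ into $\mathcal F(U)$. Moreover, $(\varphi-c)^+g\to\varphi g$ in $H^1(U)$ as $c\downarrow0$.*
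2. *We have $H^1(E)=\mathbb D^{1,2}$. In the definition of $H^1(U)$, it suffices to let $h$ run through any one orthonormal basis $\{h_i\}\subset E^*$ of $H$.*

*Proof.* (1) On a line, the sets $U\cap\{\varphi>0\}$ and $\{\varphi<c\}$ are open and cover $U$. On almost every line, $(\varphi-c)^+g$ is locally absolutely continuous on each of them, so it belongs to $H^1(U)$. By dominated convergence its gradient tends to $\varphi\nabla g+g\nabla\varphi$ in $L^2$. This gives the convergence and the boundedness. The claim on $\mathcal F$ follows because $\varphi u\in\mathbb D^{1,2}$ for $u\in\mathcal FC_b^1$.

(2) Let $f$ satisfy the definition for the directions $h_i$. First let $U=E$, and let $f_n$ be the conditional expectation of $f$ given $\hat h_1,\dots,\hat h_n$. Integration by parts along lines shows that the weak partial derivatives of $f_n$ are the conditional expectations of $\langle\nabla f,h_i\rangle$, $i\le n$. Hence $f_n\in\mathbb D^{1,2}$, and martingale convergence gives $f\in\mathbb D^{1,2}\subset H^1(E)$.

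For general $U$, apply this to $\eta_nf$, where $\eta_n=1\wedge(n\,d_H(\cdot,E\setminus U)-1)^+$. On any compact subset of $I_{w,h}$ we have $\eta_n=1$ for large $n$. Hence $f\in H^1(U)$. ∎

We call $Y\subset E$ *negligible for $U$* if there are cutoffs $\chi$ with $\chi=1$ on $Y$ and $\|\chi\|_U$ arbitrarily small.

**Lemma 3.2.** *Let $f\in H^1(U)$ be bounded, and let $\varphi_1,\varphi_2,\dots$ be cutoffs with $\varphi_jf\in\mathcal F(U)$. Suppose that $E$ is covered by the sets $\{\varphi_j>0\}$, countably many sets $Y_m$ negligible for $U$, and a set of capacity zero. Then $f\in\mathcal F(U)$.*

*Proof.* Let $\varepsilon>0$. Take cutoffs $\chi_m$ with $\chi_m=1$ on $Y_m$ and $\|\chi_m\|_U<2^{-m}\varepsilon$. Choose a compact set $\Gamma$ that misses the set of capacity zero, on which all $\varphi_j$ and $\chi_m$ are continuous, and whose complement has capacity less than $\varepsilon^2$. The equilibrium potential $e$ of $E\setminus\Gamma$ satisfies $0\le e\le1$, $\|e\|_E<\varepsilon$, and $e=1$ a.e. off $\Gamma$.

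The relatively open sets $\{\varphi_j>0\}$ and $\{\chi_m>1/2\}$ cover $\Gamma$. Hence there are $n$ and $c>0$ such that
$$
\Phi:=\sum_{j\le n}\varphi_j\ge c\quad\text{on}\quad\Gamma\cap\Big\{\sum_{m\le n}\chi_m\le\frac12\Big\}.
$$
The function $u=(1-e-2\sum_{m\le n}\chi_m)^+\in\mathbb D^{1,2}$ therefore vanishes a.e. on $\{\Phi<c\}$. The bounded elements of the Dirichlet space $\mathcal F(U)$ form an algebra, so
$$
uf=\frac{u}{\Phi\vee c}\cdot\Phi f\in\mathcal F(U).
$$
Finally, $0\le u\le1$ and $\|1-u\|_U\le3\varepsilon$. Since $f$ is bounded, $uf\to f$ in $H^1(U)$ as $\varepsilon\to0$. ∎

**Lemma 3.3.** *Let $\varphi$ be a cutoff that vanishes outside an open ball $V$ of $E$. Let $h\in E^*$, and suppose that $(U\cap\{\varphi>0\})+\varepsilon h\subset U$ for all small $\varepsilon>0$. For $f\in H^1(U)$, put $f_\varepsilon=f(\cdot+\varepsilon h)$. Then $f_\varepsilon\in H^1((U-\varepsilon h)\cap V)$, and $\varphi f_\varepsilon\to\varphi f$ in $H^1(U)$ as $\varepsilon\downarrow0$.*

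*Proof.* Since $h\in E^*$, the Cameron–Martin densities of the shifts by $\varepsilon h$, $|\varepsilon|\le1$, are uniformly bounded on bounded sets. Thus these shifts are uniformly bounded from $L^2(E)$ to $L^2(V)$, which proves the first claim. By approximation with bounded continuous functions, they converge strongly to the restriction map as $\varepsilon\to0$. Apply this to $f$ and $\nabla f$, extended by zero, and use $\nabla(\varphi f_\varepsilon)=\varphi\,(\nabla f)(\cdot+\varepsilon h)+f_\varepsilon\nabla\varphi$. ∎

*Proof of Theorem 2.5.* Let $h$ range over a countable subset of $E^*$ that is dense in $H$, and let $r,R$ range over the positive rationals. The set
$$
S=\{z\in U\mid z+\varepsilon k\notin U\text{ for some }0<\varepsilon<r\text{ and }|k-h|_H<r\}
$$
is Suslin, so $\varphi=1\wedge d_H(\cdot,S)\wedge(R-|\cdot|_E)^+$ is a cutoff. By hypothesis, the countably many sets $\{\varphi>0\}$ cover $E$ up to capacity zero. By Lemma 3.2, it suffices to show that $\varphi f\in\mathcal F(U)$ for bounded $f\in H^1(U)$.

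Fix $0<\varepsilon<r$ and put $U'=(U-\varepsilon h)\cap\{|\cdot|_E<R\}$. Suppose that $\varphi(w)>0$ and $d_H(w,U)=0$. Take $z\in U$ with $|z-w|_H<\varphi(w)\wedge\varepsilon r$. Then $z\notin S$, so
$$
w+\varepsilon h=z+\varepsilon\big(h+(w-z)/\varepsilon\big)\in U .
$$
Thus $w\in U'$. Consequently, for $0<c<1$, the cutoffs
$$
(c-\varphi)^+,\qquad 1\wedge d_H(\cdot,U),\qquad 1\wedge\big(d_H(\cdot,E\setminus U')-1/n\big)^+\quad(n\ge1)
$$
have no common zero. Multiply them by $(\varphi-c)^+f_\varepsilon$. The first two products vanish on $U$, and the others are restrictions of elements of $\mathbb D^{1,2}$ by Lemma 3.1. Lemma 3.2 gives $(\varphi-c)^+f_\varepsilon\in\mathcal F(U)$. Let $c\downarrow0$ and then $\varepsilon\downarrow0$, using Lemmas 3.1 and 3.3. ∎

## 4. Two estimates for Brownian motion

Under $\hat P_x$, let $\{\omega_t\}$ be a Brownian motion starting at $x$. The letters $c,C$ denote positive constants.

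**Proposition 4.1.** *The set of paths that meet a boundary point of type (Z) is contained in a countable union of sets negligible for $U=W^\Omega_{a,b}$. The cutoffs can be chosen continuous in the uniform norm.*

*Proof.* Choose $\eta>0$, and then $\vartheta>0$, so that $4d\eta+(2\pi\eta)^{-d/2}2^d\vartheta\le2^{-d-3}$. Let $T_m$ be the set of $x\in B(0,m)$ such that $|x-a|\wedge|x-b|>1/m$ and
$$
|\Omega\cap B(x,\rho)|\le\vartheta\rho^d\quad\text{for all }\rho\le2/m .
$$
Every point of type (Z) belongs to some $T_m$.

Let $x\in T_m$ and $|y-x|=\rho\le1/m$. The $\hat P_y$-probability of staying in $\Omega$ until leaving $B(y,\rho/2)$ is at most
$$
\hat P_y\Big[\sup_{t\le\eta\rho^2}|\omega_t-y|\ge\frac\rho2\Big]+\hat P_y\big[\omega_{\eta\rho^2}\in\Omega\cap B(x,2\rho)\big]\le2^{-d-3},
$$
by Doob's inequality and the bound on the Gaussian density. Apply the strong Markov property at the spheres of radii $2^{-j}/m$ about $x$. Starting from $a$ or $b$, the probability of reaching $B(x,2^{-k}/m)$ before leaving $\Omega$ is at most $2^{-k(d+3)}$.

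On $[0,1/2]$, the pinned path and its time reversal have bounded densities with respect to $\hat P_a$ and $\hat P_b$. The set $T_m$ is covered by $Cr^{-d}$ balls of radius $r$ with centers in $T_m$. Writing $q_m(w)=\operatorname{dist}(w([0,1]),T_m)$, we obtain
$$
\mu(U\cap\{q_m<r\})\le C_mr^3,\qquad 0<r<1 .
$$
The cutoff $\chi=(1-q_m/r)^+$ equals $1$ on the paths that meet $T_m$, and $\|\chi\|_U^2\le(1+r^{-2})C_mr^3\to0$ as $r\to0$. ∎

In the rest of this section, $d=3$. Extend the standard basis $e_1,e_2,e_3$ periodically by $e_{n+3}=e_n$. Put $r_n=\exp(-(7/4)^n)$ and
$$
K=\Big\{\sum_{n\ge3}\zeta_nr_ne_n\ \Big|\ \zeta_n\in\{0,1\}\Big\}.
$$
We have $r_3<1/200$, $r_{n+1}<r_n/50$ for $n\ge3$, and $r_{n+1}/r_n\to0$. For $k\ge3$, let $K^{(k)}$ be the union of the closed balls of radius $2r_{k+1}$ about the points $\sum_{n=3}^k\zeta_nr_ne_n$. These balls are disjoint and lie in $B(0,1/100)$, their interiors cover $K$, and $K^{(k)}\downarrow K$.

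**Lemma 4.1.** *For $i=1,2,3$, the orthogonal projection of $K$ along $e_i$ is polar for planar Brownian motion.*

*Proof.* The projection removes every third digit. Its image is therefore covered by $C2^{2k/3}$ discs of radius $2r_{k+1}$. Since $2^{2/3}<7/4$, we have $2^{2k/3}/\log(1/r_{k+1})\to0$. So the image has logarithmic Hausdorff measure zero, and hence logarithmic capacity zero. ∎

Let $L=\mathbb Re_3$, and let $Q$ be the rotation by $\pi/4$ about $L$. For $m\ge2$, we place a row of small copies of $K$ next to $L$:
$$
K_m=\{(m^{-1},0,jm^{-2})\mid j\in\mathbb Z\}+m^{-3}Q^mK.\tag{4.1}
$$

**Proposition 4.2.** *Let $O_m\supset K_m$ be open sets. Let $h\colon[0,t_0]\to\mathbb R^3$ be Lipschitz with $h(0)\notin L$, and suppose that $x+s_0h(0)\in L$. Then, $\hat P_x$-a.s., there are $t_k\to0$ and $s_k\to s_0$ such that $\omega_{t_k}+s_kh(t_k)\in\bigcup_mO_m$.*

*Proof.* By the Cameron–Martin theorem applied to $\omega+s_0h$, we may assume that $s_0=0$ and $x\in L$. For small $t$, let $\Pi_t$ be the orthogonal projection onto $h(t)^\perp$. It is Lipschitz in $t$.

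For one of the two parities of $m$, the vector $h(0)$ is parallel to none of $Q^me_1,Q^me_2,e_3$. We consider only large $m$ of this parity, and put $\varepsilon=1/m$. There is $\alpha>0$ such that
$$
|\Pi_tQ^me_i|\ge2\alpha,\qquad t\le2\varepsilon^2,\ \ i=1,2,3 .
$$
Choose $n_1\ge3$ with $2r_{n+1}\le\alpha r_n$ for $n\ge n_1$. Let $\gamma$ be the law of $\sum_{n\ge n_1}\zeta_nr_ne_n$ for independent fair digits $\zeta_n$. Transport $\gamma$ to $m$ consecutive copies of $K$ in (4.1) that lie in $B(x,2\varepsilon)$, and let $\gamma_m$ be the average of these $m$ measures.

If $z,z'\in\operatorname{supp}\gamma_m$ lie in copies that are $j\ge1$ steps apart, then $|\Pi_t(z-z')|\ge\alpha j\varepsilon^2$. If they lie in the same copy and their digits first differ at $n$, then $|\Pi_t(z-z')|\ge\alpha\varepsilon^3r_n$. Since $7/4<2$, it follows that
$$
\begin{aligned}
&\iint\log^+\frac{\varepsilon}{|\Pi_t(z-z')|}\,\gamma_m(dz)\gamma_m(dz')\\
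&\qquad\le\frac2m\sum_{j=1}^m\log^+\frac m{\alpha j}+\frac1m\sum_{n\ge n_1}2^{n_1-n}\log^+\frac{m^2}{\alpha r_n}\le C,
\end{aligned}\tag{4.2}
$$
uniformly in $m$ and $t\le2\varepsilon^2$.

We now use the second moment method. Take $\rho\in(0,\varepsilon)$ so small that the $\rho$-neighborhood of $\operatorname{supp}\gamma_m$ lies in $O_m$. Put
$$
F_{t,z}=\{|\Pi_t(\omega_t-z)|<\rho,\ |\omega_t-x|<4\varepsilon\},\qquad
M=\rho^{-2}\int_{\varepsilon^2}^{2\varepsilon^2}\!\!\int1_{F_{t,z}}\,\gamma_m(dz)\,dt .
$$
The constants below do not depend on $m$ or $\rho$. The event $F_{t,z}$ confines $\omega_t$ to a region of volume comparable to $\rho^2\varepsilon$, on which the density of $\omega_t$ is comparable to $\varepsilon^{-3}$. Hence $\hat P_x[F_{t,z}]$ is comparable to $\rho^2/\varepsilon^2$, and $\hat E_x[M]\ge c$.

Put $\Delta=|\Pi_t(z-z')|$. On $F_{t,z}$ we have $|\Pi_{t+u}(\omega_t-z')|\ge\Delta-\rho-Cu$. Thus, for $\rho^2\le u\le\varepsilon^2$, the conditional probability of $F_{t+u,z'}$ given the path up to time $t$ is, on $F_{t,z}$, at most
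$$
\frac{\rho^2}{2u}\exp\Big(-\frac{((\Delta-2\rho-Cu)^+)^2}{2u}\Big)\le\frac{C\rho^2}{u}\,e^{-\Delta^2/(4u)} .
$$
For $u<\rho^2$ we bound it by $1$. Its integral over $u$ is then at most $C\rho^2(1+\log^+(\varepsilon/\Delta))$. By (4.2), $\hat E_x[M^2]\le C$, and therefore $\hat P_x[M>0]\ge c^2/C$.

If $M>0$, then $\omega_t+sh(t)\in O_m$ for some $t\le2\varepsilon^2$ and $|s|\le C\varepsilon$. With positive probability this happens for infinitely many $m$. By Blumenthal's zero-one law, that probability is one. ∎

## 5. Proof of Theorem 2.2

Put $U=W^\Omega_{a,b}$ and let $f\in H^1(U)$ be bounded. For an open ball $V$ in the uniform norm, let $\varphi_V=1\wedge\operatorname{dist}(\cdot,W_{a,b}\setminus V)$, which is a cutoff. By Proposition 4.1, Lemma 3.2 and the Lindelöf property, it suffices to prove the following:

> Every path $w_0$ that meets no boundary point of type (Z) is the center of a ball $V$ with $\varphi_Vf\in\mathcal F(U)$.

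If $w_0$ leaves $\overline\Omega$, take $V$ disjoint from $U$. Assume now that $w_0\in\overline W$.

**Step 1: an inward direction.** To each $x\in w_0([0,1])\cap\partial\Omega$, attach data as in (S) or (F), with $r$ so small that $a,b\notin B(x,r)$. For $x\in\Omega$, condition (S) holds with $v=0$ and $B(x,r)\subset\Omega$. Choose finitely many points $x_i$, with data $r_i,v_i$ (and $P_i,\theta_i$ in case (F)), and a smooth partition of unity $\{\phi_i\}$ on $[0,1]$, such that
$$
|w_0(t)-x_i|<r_i/3\quad\text{whenever }\phi_i(t)>0 .
$$
Let $r=\min_ir_i/3$. Multiplying $v_i$ and $\theta_i$ by a small factor, we may assume that $|v_i|\le r$. Put $h=\sum_i\phi_iv_i$, and let $V$ be the ball of radius $r$ about $w_0$. The function $h$ is smooth and vanishes at $0$ and $1$, so $h\in E^*$. (Inward directions of rough Euclidean domains are patched in a similar way in [BZ].)

Let $w\in V$ and $0<\varepsilon\le1$. Add the vectors $\varepsilon\phi_i(t)v_i$ to $w(t)$ one at a time, in any order. All the intermediate points lie in $B(x_j,r_j)$ for every $j$ with $\phi_j(t)>0$. Hence, once one of these points is in $\Omega$, so are all the later ones. This proves that $(U\cap V)+\varepsilon h\subset U$, and also that
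$$
w(t)+\varepsilon\phi_i(t)v_i\in\Omega\ \text{ for some }i\quad\Longrightarrow\quad w(t)+\varepsilon h(t)\in\Omega.\tag{5.1}
$$
Fix $\varepsilon$, and put $U'=(U-\varepsilon h)\cap V$ and $g=f(\cdot+\varepsilon h)\in H^1(U')$. By Lemma 3.3, it remains to show that $\varphi_Vg\in\mathcal F(U)$.

**Step 2: a convex set between $U$ and $U'$.** Let $N_0$ be the set of paths $w$ such that $\pi\circ w$ has bounded variation on some nondegenerate interval, for some nonzero linear functional $\pi$ on $\mathbb R^d$. This set is $H$-invariant. It is $\mu$-null, because almost every path has dyadic quadratic covariation $t\,\mathrm{Id}$. Hence it has capacity zero.

We claim that each $w_1\in V\setminus N_0$ is the center of a ball $V_1\subset V$ such that
$$
\operatorname{conv}(U\cap V_1)\subset U'.\tag{5.2}
$$
We may assume that $w_1\in\overline W$. By compactness, it suffices to find, for each $t_0\in[0,1]$, a neighborhood $J$ of $t_0$ and a ball $V_1$ such that
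$$
z(t)+\varepsilon h(t)\in\Omega\quad\text{for all }t\in J,\ z\in\operatorname{conv}(U\cap V_1).\tag{5.3}
$$
Choose $i$, $c>0$ and a compact interval $J$, which is a neighborhood of $t_0$ in $[0,1]$, such that $\varepsilon\phi_i\ge c$ on $J$.

Suppose that $x_i$ carries data of type (S). Then $w_1(t)+\varepsilon h(t)\in\Omega$ on $J$, by (S) and (5.1). The same holds for all paths near $w_1$, which gives (5.3).

Suppose that $x_i$ carries data of type (F), and let $\pi$ be a linear functional with kernel $P_i$. Shrink $J$ and $V_1$ so that all the points $w(t)$, for $w\in V_1$ and $t\in J$, lie in a ball of diameter less than $c\theta_i$. Since $w_1\notin N_0$, the interval $\pi(w_1(J))$ has an interior point. After shrinking $V_1$ again, this point belongs to $\pi(w(J))$ for every $w\in V_1$. Therefore
$$
I=\bigcup_{w\in U\cap V_1}\pi(w(J))
$$
is an interval. Let $z$ and $t$ be as in (5.3). Then $\pi(z(t))\in I$, so there is a point $y=w(t')$, with $w\in U\cap V_1$ and $t'\in J$, such that $z(t)-y\in P_i$. We have $y\in\Omega\cap B(x_i,r_i)$ and $|z(t)-y|<c\theta_i$. With $s=\varepsilon\phi_i(t)\ge c$, condition (F) yields
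$$
z(t)+sv_i=y+s\Big(v_i+\frac{z(t)-y}{s}\Big)\in\Omega .
$$
Now (5.1) gives (5.3), and the claim is proved.

**Step 3: conclusion.** The set $U_1=\operatorname{conv}(U\cap V_1)$ is open and convex. By (5.2) and Theorem 2.5, $g|_{U_1}\in H^1(U_1)=\mathcal F(U_1)$. Lemma 3.1 then gives $\varphi_{V_1}g\in\mathcal F(U)$.

Countably many of the balls $V_1$ cover $V\setminus N_0$. For $0<c<1$, apply Lemma 3.2 to $(\varphi_V-c)^+g$, with the cutoffs $\varphi_{V_1}$ and $(c-\varphi_V)^+$. This shows that $(\varphi_V-c)^+g\in\mathcal F(U)$. Letting $c\downarrow0$, we obtain $\varphi_Vg\in\mathcal F(U)$, and (1.1) follows.

It remains to check that the uniform exterior ball condition implies admissibility. This is the content of the next lemma.

**Lemma 5.1.** *Assume the uniform exterior ball condition.*

1. *Let $x\in\partial\Omega$, and suppose that $n\cdot v>0$ for all $n\in N(x)$. Then there is $r>0$ such that $y+su\in\Omega$ for all $y\in\overline\Omega\cap B(x,r)$, $u\in B(v,r)$ and $0<s<r$. In particular, (S) holds at $x$.*
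2. *If no such $v$ exists, then (Z) holds at $x$.*

*Proof.* (1) The set $\{(z,n)\mid z\in\partial\Omega,\ n\in N(z)\}$ is closed. Hence $n\cdot u\ge c>0$ for all $n\in N(z)$, provided that $z$ is near $x$ and $u$ is near $v$. If $y\in\overline\Omega$ and $z=y+su\in\partial\Omega$, then (2.3) gives $cs\le s^2|u|^2/(2\delta)$. This is impossible for small $s>0$.

Thus, for small $r$, the segments $\{y+su\mid0<s<r\}$ miss $\partial\Omega$. If $y\in\Omega$, the segment lies in $\Omega$. If $y\in\partial\Omega$, it lies in $\overline\Omega$ by approximation, and hence again in $\Omega$.

(2) By the separation theorem, there is a convex combination $\sum_i\lambda_in_i=0$ with $n_i\in N(x)$ and $\lambda_1>0$. For $y\in\Omega$, (2.3) gives
$$
-\frac{|y-x|^2}{2\delta}\le n_1\cdot(y-x)\le\frac{|y-x|^2}{2\delta\lambda_1}.
$$
Hence $|\Omega\cap B(x,\rho)|=O(\rho^{d+1})$. ∎

The proof of Theorem 2.2 is complete. ∎

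## 6. Proof of Theorem 2.3

We use the notation of Section 4, with $a=(1,0,0)$ and $b=(-1,0,0)$. Almost every path misses the line $L$. The total angle through which such a path turns about $L$ is an odd multiple of $\pi$. Let $f(w)\in\{-1,1\}$ be its sign. The function $f$ is locally constant on the set of paths that miss $L$, and $\int f\,d\mu=0$ by symmetry.

For an open set $D\ni a,b$, put
$$
\Lambda(D)=\inf\Big\{\int_{W^D_{a,b}}\big((u-f)^2+|\nabla u|_H^2\big)\,d\mu\ \Big|\ u\in H^1(W^D_{a,b})\Big\}.
$$
This quantity increases with $D$. For $u\in\mathbb D^{1,2}$, the Gaussian Poincaré inequality gives
$$
1=\operatorname{Var}(f)^{1/2}\le\|u-f\|_{L^2}+\|\nabla u\|_{L^2}.
$$
Hence $\Lambda(\mathbb R^3)\ge1/2$.

Let $K_m^{(k)}$ be the set obtained from (4.1) by replacing $K$ with $K^{(k)}$. It is a locally finite union of disjoint closed balls, and $K_m^{(k)}\downarrow K_m$.

**Lemma 6.1.** *For every open $D\ni a,b$ and every $m\ge2$, we have $\lim_{k\to\infty}\Lambda(D\setminus K_m^{(k)})=\Lambda(D)$.*

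*Proof.* Let $U_k$ be the path space of $D\setminus K_m^{(k)}$. These open sets increase to the path space $U_\infty$ of $D\setminus K_m$. Let $u_k\in H^1(U_k)$ be minimizers. Their norms are bounded, so a subsequence converges weakly in $H^1(U_l)$ for every $l$. The limit $u$ belongs to $H^1(U_\infty)$, and
$$
\int_{U_\infty}\big((u-f)^2+|\nabla u|_H^2\big)\,d\mu\le\lim_k\Lambda(D\setminus K_m^{(k)}).
$$

Consider the orthonormal basis of $H$ formed by the functions
$$
h(t)=\frac{\sqrt2\sin(j\pi t)}{j\pi}\,Q^me_i,\qquad j\ge1,\ \ i=1,2,3 .
$$
If $w+sh$ meets $K_m$ for some $s$, then the projection of $w$ along $Q^me_i$ meets the projection of $K_m$ at a time in $(0,1)$. By Lemma 4.1, this has probability zero. Thus $W^D_{a,b}\setminus U_\infty$ is null, and almost every line in the direction $h$ has the same intersection with $U_\infty$ as with $W^D_{a,b}$. By Lemma 3.1 (2), $u\in H^1(W^D_{a,b})$. So the limit is at least $\Lambda(D)$. The reverse inequality follows from monotonicity. ∎

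By Lemma 6.1, we can choose $k_2,k_3,\dots$ successively so that the sets $G_m=K_m^{(k_m)}$ satisfy
$$
\Lambda\big(\mathbb R^3\setminus(G_2\cup\dots\cup G_m)\big)>\tfrac14\quad\text{for every }m.\tag{6.1}
$$
The balls that make up the sets $G_m$ are mutually disjoint and miss $L$, $a$ and $b$. They accumulate exactly at $L$. Hence
$$
\Omega=\mathbb R^3\setminus\Big(L\cup\bigcup_{m\ge2}G_m\Big)
$$
is a domain with property (1). Put $U=W^\Omega_{a,b}$.

A path in $\partial U$ either meets $L$, or touches one of the balls without entering its interior. Both events are null, so $\mu(\partial U)=0$. If $s\in\partial I_{w,h}$, then $w+sh\in\partial U$. Hence $U$ is moderate by Fubini's theorem. This proves (2).

The path spaces of the open sets in (6.1) decrease to $U$, up to the null set of paths that meet $L$. Therefore
$$
\int_U\big((u-f)^2+|\nabla u|_H^2\big)\,d\mu\ge\tfrac14\tag{6.2}
$$
for all $u\in\mathcal FC_b^1$, and hence for all $u\in\mathcal F(U)$.

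It remains to prove that $f\in W^{1,2}(U)$ and $\nabla f=0$. Fix $h\in E^*$, and let $I^*_{w,h}$ be the interior of the closure of $I_{w,h}$. For a compact interval $S$ with rational endpoints, define the stopping time
$$
\tau=\inf\{t\mid w(t)+sh(t)\in L\text{ for some }s\in S\}.
$$
If $\tau$ is finite, then $\tau<1$, because $b\notin L$ and $h(1)=0$. Almost surely $w$ misses $L$, and then $h(\tau)\notin L$.

The measure $\mu$ is equivalent to $\hat P_a$ on every interval $[0,t]$ with $t<1$. We may thus apply the strong Markov property at $\tau$, and Proposition 4.2 with $O_m$ equal to the interior of $G_m$. Almost surely on $\{\tau<\infty\}$, there are values $s$ arbitrarily close to $S$ for which $w+sh$ enters the interior of one of the balls. Such values do not belong to the closure of $I_{w,h}$. Hence $S\not\subset I^*_{w,h}$.

There are only countably many intervals $S$. So, for a.e. $w$, the path $w+sh$ misses $L$ for every $s\in I^*_{w,h}$. Then $s\mapsto f(w+sh)$ is constant on each component of $I^*_{w,h}$. Together with (6.2), this proves (3). ∎

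## 7. Proof of Theorem 2.4

Put $U=W^\Omega_{a,b}$. Let $G$ be the set of paths in $\overline W$ that meet no boundary point of type (Z). By Proposition 4.1, $\overline W\setminus G$ has $\mathcal F(U)$-capacity zero. Hence $\nu$ is carried by $G$, and for $\mathcal F(U)$-q.e. starting point the process $X$ stays in $G$ almost surely.

Call $h\in H$ *strictly inward* at $w$ if $n\cdot h(t)>0$ for all contacts $(t,n)$ of $w$. The set of contacts is compact and depends upper semicontinuously on $w\in\overline W$. Let $w\in G$. By Lemma 5.1 (2) and a partition of unity in $t$, there is a smooth $k\in H$ such that
$$
n\cdot k(t)>1\quad\text{for all contacts }(t,n)\text{ of all paths of }\overline W\text{ near }w.\tag{7.1}
$$
In particular, the strictly inward vectors at $w$ form an open subset of $H$ that is dense in $\mathcal T(w)$.

**Step 1: $X$ is a solution.** Let $h$ be smooth and strictly inward at $w$. By Lemma 5.1 (1) and compactness, there is a ball $V\ni w$ such that $(U\cap V)+\varepsilon h\subset U$ for small $\varepsilon>0$. Put $\kappa=\langle\sigma,h\rangle\nu-\hat h1_U\mu$. Applying (2.1) to $u(\cdot-sh)$ and integrating in $s$, we obtain
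$$
\int_U\big(u(z-\varepsilon h)-u(z)\big)\,\mu(dz)=\int_0^\varepsilon\!\!\int u(z-sh)\,\kappa(dz)\,ds .
$$
This is an identity between finite measures, so it extends from $\mathcal FC_b^1$ to all bounded Borel $u$.

Take a bounded continuous $u\ge0$ that vanishes off $V$. By the Cameron–Martin formula, the left-hand side is at least
$$
\int_Uu\,\big(e^{-\varepsilon\hat h-\varepsilon^2|h|_H^2/2}-1\big)\,d\mu .
$$
Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$, we get $\int u\langle\sigma,h\rangle\,d\nu\ge0$. Thus $\langle\sigma,h\rangle\ge0$ $\nu$-a.e. on $V$.

Let $h$ run through a countable dense set of smooth elements of $H$, and use the Lindelöf property. It follows that $\sigma(w)\in\mathcal N(w)$ for $\nu$-a.e. $w$. By the Revuz correspondence, $X$ solves the Skorokhod problem.

**Step 2: uniqueness.** We follow the Euclidean argument of [LS, Sa]; for convex sets in infinite dimensions, see [RZZ]. Let $w\in G$, let $z\in\overline W$ be near $w$, and let $z'\in\overline W$ satisfy $h:=z'-z\in H$. By (2.3), we have $n\cdot h(t)\ge-|h|_H^2/(2\delta)$ for all contacts of $z$. By (7.1), $h+(2\delta)^{-1}|h|_H^2\,k\in\mathcal T(z)$. Hence, with $C=|k|_H/(2\delta)$,
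$$
\langle\xi,z'-z\rangle\ge-C|z'-z|_H^2\quad\text{for all unit vectors }\xi\in\mathcal N(z).\tag{7.2}
$$

Fix a sample path of $X$ that stays in $G$ and solves the problem. Let $(X',\xi',A')$ be another solution with the same data. Then
$$
X_t-X'_t=\frac12\int_0^te^{-(t-s)/2}(\xi_s\,dA_s-\xi'_s\,dA'_s)
$$
is a continuous $H$-valued path of bounded variation. Suppose that $X\ne X'$, and let $\tau=\inf\{t\mid X_t\ne X'_t\}$. Shortly after $\tau$, both solutions are near $X_\tau\in G$. There, (7.2) gives
$$
d|X_t-X'_t|_H^2\le C|X_t-X'_t|_H^2\,(dA_t+dA'_t).
$$
By Gronwall's inequality, $X=X'$ on a longer interval, which is a contradiction.

Uniqueness on $[0,t]$ shows that the conditional law of $X|_{[0,t]}$ given $B|_{[0,t]}$ is a point mass. Hence $X$ is adapted to the completed filtration of $B$. ∎

## 8. Concluding remarks

1. The proof of Theorem 2.2 applies without change to the one-sided pinned path space. By Lemma 3.2, it needs only that quasi-every path avoid the non-admissible boundary points. Since Lemma 5.1 is local, the identity also holds for the domains of [Hi3]. These satisfy a locally uniform exterior ball condition outside a closed set of Riesz $(d-4)$-capacity zero, which quasi-every path avoids [Hi3, Section 3].

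2. Identity (1.1) neither implies nor follows from the density of $C_c^\infty(\mathbb R^d)|_\Omega$ in $H^1(\Omega)$. For the complement of a segment in the plane, the Euclidean density fails, while (1.1) holds by (F). For the domain of Theorem 2.3, the Euclidean density holds, because $L$ has Newtonian capacity zero and the rest of the boundary is smooth.

3. In Theorem 2.3, the set $\{f=1\}$ is invariant for the semigroup of the canonical form. It is not invariant for the modified process, since its indicator does not belong to $\mathcal F(U)$. The modified process can therefore carry a path across the line $L$, although this line does not belong to $\Omega$.

4. We have not obtained a necessary and sufficient geometric condition for (1.1). In particular, we do not know whether it holds for every simply connected planar domain, or for every domain that is regular for the Dirichlet problem.
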